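\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{conj}[subsection]{Conjecture}

\title{Sharpened triangle inequalities for Schatten norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carbery proposed a sharpening of the triangle inequality in $L_p$, $p \geq 2$, in which the overlap of two functions is measured by the $L_{p/2}$ norm of their product. We show that the same inequality holds in the Schatten class $S_p$ if and only if $p \leq 5$. We also show that its variant with the overlap $\tr(A^{p/2} B^{p/2})$ holds for every $p \geq 2$, answering a question of Carlen, Frank, Ivanisvili, and Lieb. In both cases we find the best possible bound in terms of the overlap and the two norms.

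The proofs compare two commutative models of a pair of matrices. As in Hein\"avaara's comparison of classical and free convolutions, the difference between the models is governed by fourth derivatives.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sharpening the triangle inequality}

Let $p \geq 2$ and $f, g \in L_p$. The triangle inequality and convexity give $\|f + g\|_p^p \leq 2^{p-1} (\|f\|_p^p + \|g\|_p^p)$. The factor $2^{p-1}$ is needed when $f = g$, but it can be replaced by $1$ when $fg = 0$. In his study of almost-orthogonality in the Schatten classes, Carbery \cite{Car09} proposed the following interpolation between the two extremes:
\begin{align}\label{carbery_functions}
\|f + g\|_p^p \leq \left(1 + \frac{\|fg\|_{p/2}}{\|f\|_p \|g\|_p}\right)^{p-1} \left(\|f\|_p^p + \|g\|_p^p\right).
\end{align}

For functions, the matter is settled. Carlen, Frank, Ivanisvili, and Lieb \cite[Theorem 1.1]{CFIL21} proved that, for $p \geq 2$ and on any measure space,
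\begin{align}\label{cfil_functions}
\|f + g\|_p^p \leq \left(1 + \frac{2^{2/p} \|fg\|_{p/2}}{(\|f\|_p^p + \|g\|_p^p)^{2/p}}\right)^{p-1} \left(\|f\|_p^p + \|g\|_p^p\right).
\end{align}
This implies (\ref{carbery_functions}) by the arithmetic--geometric mean inequality. Ivanisvili and Mooney \cite{IM20} then found the optimal bound, which can be written as
\begin{align}\label{im_functions}
\|f + g\|_p \leq x + y, \qquad \text{where } x, y \geq 0, \quad x^p + y^p = \|f\|_p^p + \|g\|_p^p, \quad xy = \|fg\|_{p/2}.
\end{align}

Much less is known in the Schatten class $S_p$, whose norm is $\|X\|_p = (\tr |X|^p)^{1/p}$. Here one first has to decide what the overlap is. For positive $A, B \in S_p$ and $t > 0$, put
\begin{align*}
\Theta_t(A, B) = \|A^t B^t\|_{p/(2t)}^{1/t}.
\end{align*}
When $A$ and $B$ commute, this does not depend on $t$. In general, the Araki--Lieb--Thirring inequality \cite{Ara90} and H\"older's inequality give
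\begin{align}\label{alt}
\Theta_s(A, B) \leq \Theta_t(A, B) \leq \|A\|_p \|B\|_p \qquad \text{for } 0 < s \leq t.
\end{align}
Two choices stand out:
\begin{align*}
\Theta_1(A, B) = \|AB\|_{p/2} \qquad \text{and} \qquad \Theta_{p/4}(A, B) = \left(\tr A^{p/2} B^{p/2}\right)^{2/p}.
\end{align*}
The first is the literal translation of Carbery's overlap. With the second, Carlen, Frank, Ivanisvili, and Lieb \cite{CFIL21} proved the operator version of (\ref{cfil_functions}) when $p$ is a power of two, and left the other exponents open.

More recently, Chen, Ivanisvili, Madrid, and Wang \cite{CIMW26} answered Carbery's question about arbitrary families in $S_p$, for all $p \geq 2$. In that generality the overlaps must enter with a smaller power than in (\ref{carbery_functions}), even for functions, so their theorem does not decide the case of two summands.

\subsection{The two overlaps}

Our first result determines exactly when Carbery's inequality is true for operators.

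\begin{thm}\label{thm1}
Let $p \geq 2$. The inequality
\begin{align}\label{carbery_operators}
\|X + Y\|_p^p \leq \left(1 + \frac{\max\left(\|X^* Y\|_{p/2}, \|X Y^*\|_{p/2}\right)}{\|X\|_p \|Y\|_p}\right)^{p-1} \left(\|X\|_p^p + \|Y\|_p^p\right)
\end{align}
holds for all non-zero $X, Y \in S_p$ if and only if $p \leq 5$. For $p > 5$, it already fails for positive definite $2 \times 2$ matrices.
\end{thm}

The positive half of Theorem~\ref{thm1} comes from an operator version of the optimal bound (\ref{im_functions}).

\begin{thm}\label{thm2}
Let $p \geq 2$ and $t > 0$, and assume that
\begin{enumerate}[(a)]
\item $t \geq p/4$, or
\item $t = 1$ and $p \leq 5$.
\end{enumerate}
For positive $A, B \in S_p$, let $x \geq y \geq 0$ be given by
\begin{align}\label{xy}
x^p + y^p = \|A\|_p^p + \|B\|_p^p, \qquad xy = \Theta_t(A, B).
\end{align}
Then
\begin{align}\label{main_ineq}
\|A + B\|_p \leq x + y.
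\end{align}
\end{thm}

By (\ref{alt}), the equations (\ref{xy}) have a solution, and $y \leq \|A\|_p \leq x$. No better bound in terms of $\|A\|_p$, $\|B\|_p$, and $\Theta_t(A, B)$ is possible. Indeed, if $\alpha, \beta \geq 0$ and $\alpha^p + \beta^p = 1$, then $A = \diag(\alpha x, \beta y)$ and $B = \diag(\alpha y, \beta x)$ satisfy (\ref{xy}) and give equality in (\ref{main_ineq}), and $\|A\|_p$ takes every value in $[y, x]$ as $\alpha$ varies.

In particular, the question of Carlen, Frank, Ivanisvili, and Lieb has a positive answer.

\begin{cor}\label{cor1}
Let $p \geq 2$, and let $A, B \in S_p$ be positive and not both zero. Then
\begin{align*}
\tr (A + B)^p \leq \left(1 + \left(\frac{2 \tr A^{p/2} B^{p/2}}{\tr A^p + \tr B^p}\right)^{2/p}\right)^{p-1} \left(\tr A^p + \tr B^p\right).
\end{align*}
If $p \leq 5$, the same holds with $\|AB\|_{p/2}^{p/2}$ in place of $\tr A^{p/2} B^{p/2}$.
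\end{cor}

\begin{proof}
Applied to $f = (x, y)$ and $g = (y, x)$ on a two-point space, (\ref{cfil_functions}) says that
\begin{align*}
(x + y)^p \leq \left(1 + \frac{2^{2/p} xy}{(x^p + y^p)^{2/p}}\right)^{p-1} (x^p + y^p).
\end{align*}
Combine this with Theorem~\ref{thm2} for $t = p/4$ and for $t = 1$.
\end{proof}

\subsection{Two commutative models}

The idea of the proof comes from Hein\"avaara's comparison of classical and free convolutions \cite{Hei26}. He showed that a sum of free variables is dominated by the sum of independent copies on every test function with non-negative fourth derivative. He also lifted this comparison to the plane: the classical expectation of a polynomial $\varphi(a, b)$ exceeds the free expectation of its symmetrization by the integral of $\partial_a^2 \partial_b^2 \varphi$ against a positive measure.

Both sides of this comparison make sense for a fixed pair of positive semidefinite matrices. The classical side is a measure $\nu_{A,B}$ that couples the two spectra according to the angles between the eigenvectors. On functions that are homogeneous of degree $p$, the symmetrized side is a multiple $w_{A,B}$ of Hein\"avaara's tracial joint spectral measure \cite{Hei25}. The commutative inequality (\ref{im_functions}) applies to either measure, but each of them reproduces only a part of the data:
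\begin{align*}
\int (ab)^{p/2} \dd\nu_{A,B} = \tr A^{p/2} B^{p/2}, \qquad \int (a + b)^p \dd w_{A,B} = \tr (A + B)^p.
\end{align*}

Since $\partial_a^2 \partial_b^2 (ab)^{p/2} \geq 0$, the free case suggests that $w_{A,B}$ has the smaller overlap, which would give Theorem~\ref{thm2}(a) at once. For matrices this is false in general: Cha and Lee \cite{CL26} found a counterexample with $p = 10$. The one-variable comparison does survive, as Kumar and Meka \cite{KM26} showed, and it settles $p \geq 3$ quickly. For $2 < p < 3$ it points the wrong way, since the fourth derivative of $s^p$ is negative. In this range, however, $(ab)^{p/2}$ is a \emph{negative} mixture of the functions $(a + sb)^p$, up to terms on which the two models agree. The two signs cancel, and the prediction from the free case is correct.

For $p > 4$, Carbery's overlap is smaller than that of $\nu_{A,B}$, and a further estimate is needed. We show that, up to $p = 5$, the commutator of $A$ and $B$ contributes at least as much to $\|AB\|_{p/2}$ as it does to a suitable moment of $w_{A,B}$.

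\subsection{Plan of the proof and of the paper}

The proof has four steps.
\begin{enumerate}
\item For $p \geq 3$, we check that $\nu_{A,B}$ can be used as a commutative model.
\item In Proposition~\ref{prop_overlap}, we compare the overlaps of the two models for $2 < p < 3$.
\item In Proposition~\ref{prop_five}, we bound a moment of $w_{A,B}$ in terms of $\|AB\|_{p/2}$ for $4 < p \leq 5$.
\item We apply the commutative inequality and pass from matrices to operators.
\end{enumerate}

Section~\ref{prelim} introduces the two models and proves the commutative inequality in the form we need. Section~\ref{necessity} gives the counterexample for $p > 5$. Section~\ref{proofs} carries out the four steps, and section~\ref{comments} contains remarks and a conjecture.

\section{Preliminaries and a few identities}\label{prelim}

In this section, $p \geq 2$, the matrices $A, B \in M_d(\C)$ are positive semidefinite, and $Q = [0, \infty)^2$.

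\subsection{The classical model}

Let $(e_j)$ and $(e_k')$ be orthonormal eigenbases of $A$ and $B$, with eigenvalues $(a_j)$ and $(b_k)$. Define a positive measure on $Q$ by
\begin{align*}
\nu_{A,B} = \sum_{j,k} |\langle e_j, e_k' \rangle|^2 \, \delta_{(a_j, b_k)}.
\end{align*}
This coupling is familiar from the work of Nussbaum and Szko{\l}a \cite{NS09}. For any functions $f$ and $g$,
\begin{align}\label{nu_product}
\int f(a) g(b) \dd\nu_{A,B} = \tr f(A) g(B).
\end{align}

The following is the matrix form of Hein\"avaara's inequality \cite[Theorem 1.3]{Hei26}.

\begin{thm}[Kumar and Meka {\cite[Theorem 9]{KM26}}]\label{fourth_order}
Let $f$ be continuous on $[0, \infty)$ and $C^2$ on $(0, \infty)$. If $f''$ is convex, then
\begin{align*}
\tr f(A + B) \leq \int f(a + b) \dd\nu_{A,B}.
\end{align*}
If $f''$ is concave, the reverse inequality holds.
\end{thm}

\subsection{The symmetrized model}

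We need one consequence of the existence of tracial joint spectral measures. It has been used to transfer other inequalities from $L_p$ to $S_p$ in \cite{Hei25, Zha26}.

\begin{thm}[Hein\"avaara \cite{Hei25}]\label{tjsm}
There is a positive measure $\mu_{A,B}$ on $\R^2$ such that, for all $\alpha, \beta \in \R$,
\begin{align*}
\tr (\alpha A + \beta B)_+^p = p (p + 1) \int (\alpha a + \beta b)_+^p \dd\mu_{A,B}.
\end{align*}
\end{thm}

The choices $(\alpha, \beta) = (-1, 0)$ and $(0, -1)$ show that $\mu_{A,B}$ is carried by $Q$. Let $w_{A,B}$ be the restriction of $p (p + 1) \mu_{A,B}$ to $Q \setminus \{0\}$. Then
\begin{align}\label{w_identity}
\tr (\alpha A + \beta B)^p = \int (\alpha a + \beta b)^p \dd w_{A,B} \qquad \text{for } \alpha, \beta \geq 0.
\end{align}
In particular, $(a + b)^p$ is integrable, and $w_{A,B}$ is $\sigma$-finite.

\begin{lem}\label{moments}
We have
\begin{align}\label{first_moments}
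\int a^{p-1} b \dd w_{A,B} = \tr A^{p-1} B, \qquad \int a b^{p-1} \dd w_{A,B} = \tr A B^{p-1}.
\end{align}
If $\sigma_1, \ldots, \sigma_d$ are the eigenvalues of $A + B$, and $(V_{jk})$ is the matrix of $V = A - B$ in a corresponding orthonormal eigenbasis, then
\begin{align}\label{second_moment}
\int (a - b)^2 (a + b)^{p-2} \dd w_{A,B} = \sum_{j,k} |V_{jk}|^2 \int_0^1 \left(s \sigma_j + (1 - s) \sigma_k\right)^{p-2} \dd s.
\end{align}
\end{lem}

\begin{proof}
For (\ref{first_moments}), take the right derivative of (\ref{w_identity}) at $\varepsilon = 0$ along $(\alpha, \beta) = (1, \varepsilon)$ and along $(\alpha, \beta) = (\varepsilon, 1)$.

For (\ref{second_moment}), differentiate (\ref{w_identity}) twice at $\varepsilon = 0$ along $(\alpha, \beta) = (1 + \varepsilon, 1 - \varepsilon)$, and divide by $p (p - 1)$. On the matrix side, we use the Daleckii--Krein formula \cite[Chapter V]{Bha97} for the $C^2$ function $f(s) = |s|^p$:
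\begin{align*}
\frac{\mathrm{d}^2}{\mathrm{d}\varepsilon^2} \tr f(A + B + \varepsilon V) \Big|_{\varepsilon = 0} = \sum_{j,k} |V_{jk}|^2 \int_0^1 f''\left(s \sigma_j + (1 - s) \sigma_k\right) \dd s.
\end{align*}
In all cases the derivatives of the integrand are bounded by a multiple of $(a + b)^p$, so we may differentiate under the integral sign.
\end{proof}

\subsection{The commutative inequality}

Case (i) of the next lemma is the inequality (\ref{im_functions}) of Ivanisvili and Mooney. We include a proof because we also need case (ii), whose hypothesis is weaker.

\begin{lem}\label{commutative}
Let $m$ be a positive measure on $Q$, and let $x, y \geq 0$ satisfy $\int (a^p + b^p) \dd m = x^p + y^p$. Put $\sigma = (\int (a + b)^p \dd m)^{1/p}$, and assume that
\begin{enumerate}[(i)]
\item $\int (ab)^{p/2} \dd m \leq (xy)^{p/2}$, or
\item $p \geq 3$ and $\int ab \, (a + b)^{p-2} \dd m \leq xy \, \sigma^{p-2}$.
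\end{enumerate}
Then $\sigma \leq x + y$.
\end{lem}

\begin{proof}
For $u \in [0, 1/4]$, let $n(u) = \xi^p + \eta^p$, where $\xi \geq \eta \geq 0$, $\xi + \eta = 1$, and $\xi \eta = u$. By homogeneity,
\begin{align}\label{n_identity}
a^p + b^p = (a + b)^p \, n\left(\frac{ab}{(a + b)^2}\right) \qquad \text{on } Q \setminus \{0\}.
\end{align}
For $0 < u < 1/4$, write $\xi = \sqrt{u} \, e^z$ and $\eta = \sqrt{u} \, e^{-z}$ with $z > 0$. Then
\begin{align*}
n'(u) = -p \, \frac{\xi^{p-1} - \eta^{p-1}}{\xi - \eta} = -p \, u^{p/2 - 1} \frac{\sinh((p - 1) z)}{\sinh z},
\end{align*}
so $n$ is decreasing. The ratio of hyperbolic sines is non-decreasing in $z$, and $z$ decreases as $u$ increases. Hence $n(u)$ is a convex function of $u^{p/2}$. Moreover, $-n'(u)/(p (p - 1))$ is the mean of $s^{p-2}$ over $[\eta, \xi]$, an interval that is centered at $1/2$ and shrinks as $u$ increases. If $p \geq 3$, then $s^{p-2}$ is convex and this mean is non-increasing, so $n$ itself is convex.

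Suppose that $\sigma > x + y$. Then $\sigma$ is finite and positive, and $x + y > 0$. Consider $U = ab/(a + b)^2$ as a random variable under the probability measure $\sigma^{-p} (a + b)^p \dd m$, and put $u_0 = xy/(x + y)^2$. Hypothesis (i) gives $\mathbb{E} U^{p/2} \leq (xy/\sigma^2)^{p/2} \leq u_0^{p/2}$, while hypothesis (ii) gives $\mathbb{E} U \leq xy/\sigma^2 \leq u_0$. In either case, Jensen's inequality and the monotonicity of $n$ imply $\mathbb{E} \, n(U) \geq n(u_0)$. By (\ref{n_identity}),
\begin{align*}
x^p + y^p = \sigma^p \, \mathbb{E} \, n(U) \geq \sigma^p \, n(u_0) = \frac{\sigma^p}{(x + y)^p} \, (x^p + y^p),
\end{align*}
which contradicts $\sigma > x + y$.
\end{proof}

\section{Second order calculation}\label{necessity}

Carbery's inequality is an equality when $A = B$. We test it by rotating one of the two matrices slightly. The calculation is no harder for a general overlap $\Theta_t$.

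\begin{prop}\label{prop_rotation}
Let $p > 1$ and $t, u > 0$. Let $B = \diag(e^u, e^{-u})$, let $A$ be the conjugate of $B$ by the rotation through an angle $\phi$, and put $\Gamma = \Theta_t(A, B)/(\|A\|_p \|B\|_p)$. As $\phi \to 0$,
\begin{align}\label{expansion}
(1 + \Gamma)^{p-1} \left(\|A\|_p^p + \|B\|_p^p\right) - \|A + B\|_p^p = C \, \Delta(u) \, \phi^2 + O(\phi^4),
\end{align}
where $C = C(p, t, u) > 0$ and
\begin{align*}
\Delta(u) = 2t \coth(2tu) - \frac{p - 1}{p} \left(\coth u + \coth((p - 1) u)\right).
\end{align*}
Furthermore, $\Delta(u) \geq 0$ for every $u > 0$ if and only if $4 t^2 \geq p - 1$.
\end{prop}

\begin{proof}
We have $\|A\|_p^p = \|B\|_p^p = 2 \cosh(pu)$. The eigenvalues of $(A + B)/2$ are $\cosh u \pm \sinh u \cos \phi$, so
\begin{align}\label{sum_expansion}
2^{-p} \|A + B\|_p^p = 2 \cosh(pu) - p \sinh u \sinh((p - 1) u) \, \phi^2 + O(\phi^4).
\end{align}

The matrix $A^t B^t$ has determinant $1$. Its singular values are therefore $e^{\pm z}$ with $z \geq 0$, where
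\begin{align*}
2 \cosh(2z) = \tr A^{2t} B^{2t} = 2 \cosh(4tu) - 4 \sinh^2(2tu) \sin^2 \phi.
\end{align*}
This gives $z = 2tu - \frac{1}{2} \tanh(2tu) \, \phi^2 + O(\phi^4)$, and hence
\begin{align*}
\Gamma = \left(\frac{\cosh(pz/(2t))}{\cosh(pu)}\right)^{2/p} = 1 - \frac{\tanh(2tu)}{2t} \tanh(pu) \, \phi^2 + O(\phi^4).
\end{align*}
Consequently,
\begin{align}\label{bound_expansion}
2^{-p} (1 + \Gamma)^{p-1} \left(\|A\|_p^p + \|B\|_p^p\right) = 2 \cosh(pu) - (p - 1) \frac{\tanh(2tu)}{2t} \sinh(pu) \, \phi^2 + O(\phi^4).
\end{align}
Subtract (\ref{sum_expansion}) from (\ref{bound_expansion}), and use
\begin{align*}
\sinh(pu) = \sinh u \sinh((p - 1) u) \left(\coth u + \coth((p - 1) u)\right).
\end{align*}
We obtain (\ref{expansion}) with $C = 2^p p \sinh u \sinh((p - 1) u) \tanh(2tu)/(2t)$.

For the last claim, let
\begin{align*}
\psi(s) = \sqrt{s} \coth \sqrt{s} = 1 + 2 \sum_{k \geq 1} \frac{s}{s + \pi^2 k^2}.
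\end{align*}
This function is increasing and concave on $[0, \infty)$, and
\begin{align*}
u \Delta(u) = \psi(4 t^2 u^2) - \frac{p - 1}{p} \psi(u^2) - \frac{1}{p} \psi((p - 1)^2 u^2).
\end{align*}
By concavity, $u \Delta(u) \geq \psi(4 t^2 u^2) - \psi((p - 1) u^2)$, which is non-negative if $4 t^2 \geq p - 1$. Conversely, $\psi(s) = 1 + s/3 + O(s^2)$ gives $u \Delta(u) = (4 t^2 - (p - 1)) u^2/3 + O(u^4)$ as $u \to 0$.
\end{proof}

\section{Proofs of Theorems~\ref{thm2} and~\ref{thm1}}\label{proofs}

In the first three steps, $A$ and $B$ are positive semidefinite matrices.

\subsection{Step 1}

\begin{prop}\label{prop_large}
If $p = 2$ or $p \geq 3$, then $\tr (A + B)^p \leq \int (a + b)^p \dd\nu_{A,B}$.
\end{prop}

\begin{proof}
For these exponents the second derivative of $s^p$ is convex on $(0, \infty)$, so Theorem~\ref{fourth_order} applies.
\end{proof}

\subsection{Step 2}

For the remaining exponents we compare the two models in the plane. The next statement is a matrix analogue of \cite[Corollary 1.5]{Hei26} for the function $(ab)^{p/2}$. Related comparisons in degree one appear in the theory of quantum divergences \cite{BHT25}.

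\begin{prop}\label{prop_overlap}
If $2 < p < 3$, then
\begin{align*}
\int (ab)^{p/2} \dd w_{A,B} \leq \int (ab)^{p/2} \dd\nu_{A,B} = \tr A^{p/2} B^{p/2}.
\end{align*}
\end{prop}

\begin{proof}
For $(a, b) \in Q$, define
\begin{align*}
\kappa(a, b) = (a + b)^p - a^p - b^p - p \, a^{p-1} b - p \, a b^{p-1}.
\end{align*}
Let $f(s) = s^p$. Since $f(0) = f'(0) = f''(0) = 0$ and $f'''$ is integrable near $0$, Taylor's formula in each variable gives, for $a, b > 0$,
\begin{align*}
\kappa(a, b) &= \int_0^a (a - \alpha) \left(f''(\alpha + b) - f''(\alpha) - b f'''(\alpha)\right) \dd\alpha \\
&= \int_0^a \int_0^b (a - \alpha) (b - \beta) f^{(4)}(\alpha + \beta) \dd\beta \dd\alpha.
\end{align*}
As $f^{(4)} < 0$, the function $\kappa$ is negative in the interior of $Q$. It vanishes on the boundary.

Directly from the definition, $\kappa(1, s) = O(s^{p-1})$ as $s \to 0$. By symmetry and homogeneity, $\kappa(1, s) = O(s)$ as $s \to \infty$. Since $p/2 > 1$, the constant
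\begin{align*}
c_p = -\int_0^\infty \kappa(1, s) \, s^{-p/2 - 1} \dd s
\end{align*}
is finite and positive. A change of variable yields
\begin{align}\label{mellin}
c_p \, (ab)^{p/2} = -\int_0^\infty \kappa(a, sb) \, s^{-p/2 - 1} \dd s \qquad \text{on } Q.
\end{align}

Fix $s > 0$. By (\ref{nu_product}), (\ref{w_identity}), and (\ref{first_moments}), each of the functions $a^p$, $b^p$, $a^{p-1} b$, and $a b^{p-1}$ has the same integral against $w_{A,B}$ as against $\nu_{A,B}$. Therefore
\begin{align*}
\int \kappa(a, sb) \dd w_{A,B} - \int \kappa(a, sb) \dd\nu_{A,B} = \tr (A + sB)^p - \int (a + sb)^p \dd\nu_{A,B}.
\end{align*}
The right-hand side is non-negative by Theorem~\ref{fourth_order}, applied to the pair $(A, sB)$, because $f''$ is concave. Multiply by $s^{-p/2 - 1}$ and integrate in $s$. As $\kappa \leq 0$, Tonelli's theorem and (\ref{mellin}) give the claim.
\end{proof}

\subsection{Step 3}

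For $p > 4$, we verify hypothesis (ii) of Lemma~\ref{commutative}. The restriction $p \leq 5$ enters through the following bound for the error of the trapezoid rule.

\begin{lem}\label{trapezoid}
Let $4 < p \leq 5$. For $\xi, \eta \geq 0$,
\begin{align*}
E(\xi, \eta) := \frac{\xi^{p-2} + \eta^{p-2}}{2} - \int_0^1 (s \xi + (1 - s) \eta)^{p-2} \dd s \leq \frac{(\xi - \eta)^2 \, (\xi^{p-4} + \eta^{p-4})}{4}.
\end{align*}
\end{lem}

\begin{proof}
Put $\theta = p - 4 \in (0, 1]$. Two integrations by parts give
\begin{align*}
E(\xi, \eta) = \frac{(\theta + 1) (\theta + 2)}{2} (\xi - \eta)^2 \int_0^1 s (1 - s) \, (s \xi + (1 - s) \eta)^\theta \dd s.
\end{align*}
The weight $s (1 - s)$ is symmetric about $1/2$ and has mass $1/6$. Since the power $\theta$ is concave and subadditive, the integral is at most
\begin{align*}
\frac{1}{6} \left(\frac{\xi + \eta}{2}\right)^\theta \leq \frac{2^{-\theta}}{6} (\xi^\theta + \eta^\theta).
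\end{align*}
It remains to see that $2^{-\theta} (\theta + 1) (\theta + 2) \leq 3$. Equality holds at $\theta = 1$, and on $[0, 1]$ the logarithmic derivative of the left-hand side is at least $1/2 + 1/3 - \log 2 > 0$.
\end{proof}

\begin{prop}\label{prop_five}
If $4 < p \leq 5$, then
\begin{align*}
\int ab \, (a + b)^{p-2} \dd w_{A,B} \leq \|AB\|_{p/2} \, \|A + B\|_p^{p-2}.
\end{align*}
\end{prop}

\begin{proof}
Write $M = A + B$ and $V = A - B$. If $M = 0$, both sides vanish, so by homogeneity we may assume $\|M\|_p = 1$. Put
\begin{align*}
I = \int 4ab \, (a + b)^{p-2} \dd w_{A,B}, \qquad \rho = 4 \|AB\|_{p/2}.
\end{align*}
We must show that $I \leq \rho$. Since $4ab \leq (a + b)^2$, we have $I \leq \tr M^p = 1$, and so we may assume $\rho \leq 1$.

Split $\Pi = 4AB = (M + V) (M - V)$ into its Hermitian and skew-Hermitian parts:
\begin{align*}
\Pi = H + K, \qquad H = M^2 - V^2, \qquad K = VM - MV.
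\end{align*}
Let $h = \tr M^{p-2} H$. We work in an eigenbasis of $M$, with eigenvalues $\sigma_j$, in which $|K_{jk}| = |\sigma_j - \sigma_k| \, |V_{jk}|$ and
\begin{align*}
h = \tr M^p - \sum_{j,k} |V_{jk}|^2 \, \frac{\sigma_j^{p-2} + \sigma_k^{p-2}}{2}.
\end{align*}
Using $4ab = (a + b)^2 - (a - b)^2$, identity (\ref{second_moment}), and Lemma~\ref{trapezoid}, we get
\begin{align}\label{I_bound}
I = h + \sum_{j,k} |V_{jk}|^2 E(\sigma_j, \sigma_k) \leq h + \sum_{j,k} |K_{jk}|^2 \, \frac{\sigma_j^{p-4} + \sigma_k^{p-4}}{4} = h + \frac{1}{2} \tr M^{p-4} K^* K.
\end{align}

Next, we bound the commutator term by $\rho$ and $h$. We have $\Pi^* \Pi + \Pi \Pi^* = 2 (H^2 + K^* K)$. Since $(p - 4)/p + 2/p + 2/p = 1$, H\"older's inequality gives
\begin{align*}
\tr M^{p-4} H^2 + \tr M^{p-4} K^* K \leq \|M\|_p^{p-4} \, \|\Pi\|_{p/2}^2 = \rho^2.
\end{align*}
On the other hand, by the Cauchy--Schwarz inequality,
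\begin{align*}
h^2 = \left(\tr M^{p/2} \cdot M^{(p-4)/2} H\right)^2 \leq \tr M^p \cdot \tr M^{p-4} H^2 = \tr M^{p-4} H^2.
\end{align*}
Hence $0 \leq \tr M^{p-4} K^* K \leq \rho^2 - h^2$, and in particular $h \leq \rho \leq 1$. Now (\ref{I_bound}) yields
\begin{align*}
I \leq h + \frac{\rho^2 - h^2}{2} = \rho - (\rho - h) \left(1 - \frac{\rho + h}{2}\right) \leq \rho. \qquad \qedhere
\end{align*}
\end{proof}

\subsection{Step 4}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Assume first that $A$ and $B$ are matrices. For both $m = \nu_{A,B}$ and $m = w_{A,B}$, we have $\int (a^p + b^p) \dd m = \tr A^p + \tr B^p = x^p + y^p$.

In case (a), take $m = \nu_{A,B}$ if $p = 2$ or $p \geq 3$, and $m = w_{A,B}$ if $2 < p < 3$. By Proposition~\ref{prop_large} or (\ref{w_identity}), respectively,
\begin{align*}
\|A + B\|_p^p \leq \int (a + b)^p \dd m.
\end{align*}
By (\ref{nu_product}) or Proposition~\ref{prop_overlap}, respectively, and then by (\ref{alt}),
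\begin{align*}
\int (ab)^{p/2} \dd m \leq \Theta_{p/4}(A, B)^{p/2} \leq (xy)^{p/2}.
\end{align*}
Thus Lemma~\ref{commutative}(i) gives (\ref{main_ineq}).

Case (b) is contained in case (a) when $p \leq 4$. For $4 < p \leq 5$, take $m = w_{A,B}$. The number $\sigma$ of Lemma~\ref{commutative} is then $\|A + B\|_p$, and hypothesis (ii) is exactly Proposition~\ref{prop_five}.

For general positive $A, B \in S_p$, let $A_N$ and $B_N$ be obtained by keeping only the eigenvalues larger than $1/N$. These operators act on a common finite-dimensional subspace. They converge to $A$ and $B$ in $S_p$, and their $t$th powers converge to $A^t$ and $B^t$ in $S_{p/t}$. All the quantities in (\ref{xy}) and (\ref{main_ineq}) therefore converge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $2 \leq p \leq 5$. If $X$ and $Y$ are positive, (\ref{carbery_operators}) follows from the second part of Corollary~\ref{cor1}, because $\|X\|_p^p + \|Y\|_p^p \geq 2 (\|X\|_p \|Y\|_p)^{p/2}$.

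In general, take polar decompositions $X = U_1 |X|$ and $Y = U_2 |Y|$. Then $X + Y = Z_1 Z_2$, where $Z_1$ is the row $(U_1 |X|^{1/2}, U_2 |Y|^{1/2})$ and $Z_2$ is the column with entries $|X|^{1/2}$ and $|Y|^{1/2}$. H\"older's inequality gives
\begin{align*}
\|X + Y\|_p^2 \leq \|Z_1 Z_1^*\|_p \, \|Z_2^* Z_2\|_p = \big\| |X^*| + |Y^*| \big\|_p \, \big\| |X| + |Y| \big\|_p.
\end{align*}
Apply the positive case to each factor, noting that $\| |X^*| |Y^*| \|_{p/2} = \|X^* Y\|_{p/2}$ and $\| |X| |Y| \|_{p/2} = \|X Y^*\|_{p/2}$. This proves (\ref{carbery_operators}).

If $p > 5$, Proposition~\ref{prop_rotation} with $t = 1$ provides $u > 0$ such that $\Delta(u) < 0$. By (\ref{expansion}), the corresponding matrices violate (\ref{carbery_operators}) for all small $\phi \neq 0$.
\end{proof}

\section{Comments and a conjecture}\label{comments}

\subsection{The smallest admissible overlap}

Call $(p, t)$ \emph{admissible} if (\ref{main_ineq}) holds for all positive $A, B \in S_p$. As in the proof of Corollary~\ref{cor1}, admissibility implies that the left-hand side of (\ref{expansion}) is non-negative. Proposition~\ref{prop_rotation} thus shows that $4 t^2 \geq p - 1$ is necessary. It also shows that the second order test yields no further condition, which suggests the following.

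\begin{conj}\label{conj1}
For every $p \geq 2$, the pair $(p, \frac{1}{2} \sqrt{p - 1})$ is admissible.
\end{conj}

Theorem~\ref{thm2} confirms the conjecture at $p = 2$ and $p = 5$. We have not proved it for any other exponent.

Some further admissible pairs come from the doubling argument of \cite{CFIL21}: if $(p, t)$ is admissible, so is $(2p, 2t)$. Indeed, if $x$ and $y$ are the numbers attached to $(A, B)$ for $(2p, 2t)$, then $x^2$ and $y^2$ are those attached to $(A^2, B^2)$ for $(p, t)$. Since $2t \geq 1$, (\ref{alt}) gives $\|AB\|_p \leq xy$, and so
\begin{align*}
\|A + B\|_{2p}^2 \leq \|A^2 + B^2\|_p + 2 \|AB\|_p \leq (x + y)^2.
\end{align*}
Hence $t = p/5$ is admissible for $p = 5, 10, 20, \ldots$.

\subsection{Other questions}

\begin{itemize}
\item For non-negative functions and $1 < p < 2$, inequality (\ref{cfil_functions}) is reversed \cite{CFIL21}. The reversed inequality fails for matrices with either of our two overlaps. To see this, note that in Proposition~\ref{prop_rotation} we have $\Delta(u) \to 2t - 2 (p - 1)/p$ as $u \to \infty$, and that this limit is positive for $t = 1$ and for $t = p/4$. Does the reversed inequality hold for $t = (p - 1)/p$?

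\item For $p > 5$, what is the largest power of the overlap ratio with which (\ref{carbery_operators}) remains true?

\item The conclusion of Proposition~\ref{prop_overlap} fails for $p = 10$ \cite{CL26}. What is the smallest exponent at which it fails?
\end{itemize}

\end{document}
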